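\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newenvironment{proof}[1][Proof]{\noindent{\it #1.}}{\hfill$\Box$\medskip}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cH}{{\cal H}^1}

\begin{document}

\title{\bf A short proof of the tight-binding bounds for the
Gross--Pitaevskii equation with a periodic potential}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Pelinovsky and Schneider that the
discrete nonlinear Schr\"odinger equation approximates the Gross--Pitaevskii
equation with a high piecewise-constant periodic potential on exponentially
long time intervals. All spectral estimates are read off from one $2\times2$
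matrix. The part of the solution outside the chosen band is controlled by
comparing the solution with its own time translates. Neither decay estimates
for Wannier functions nor a corrector are needed.
\end{abstract}

\section{Introduction}

This paper concerns the Gross--Pitaevskii (GP) equation on the line,
\begin{equation}\label{GP}
i\phi_t=L\phi+\sigma|\phi|^2\phi,\qquad L=-\partial_x^2+V(x),\qquad \sigma=\pm1,
\end{equation}
with the $2\pi$-periodic potential
\begin{equation}\label{V}
V(x)=\begin{cases}\varepsilon^{-2},&0<x<a,\\ 0,&a<x<2\pi.\end{cases}
\end{equation}
The width $a\in(0,2\pi)$ of the barriers is fixed and $\varepsilon>0$ is small.
Neighbouring wells then interact with strength
$$
\mu=\varepsilon e^{-a/\varepsilon}.
$$
The tight-binding approximation \cite{AKKS} predicts that solutions of size
$\mu^{1/2}$ in one spectral band of $L$ are governed, in the slow time
$T=\mu t$, by the discrete nonlinear Schr\"odinger (DNLS) equation
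\begin{equation}\label{DNLS}
i\dot c_n=\alpha(c_{n+1}+c_{n-1})+\sigma\beta|c_n|^2c_n,\qquad n\in\Z.
\end{equation}

Pelinovsky, Schneider and MacKay \cite{PSM} justified this prediction for
stationary solutions. Pelinovsky and Schneider \cite[Theorem 3]{PS} treated
time-dependent solutions with $c(T)\in l^1(\Z)$. They obtained an error
$O(\mu^{3/2})$ for $0\le t\le T_0/\mu$ in the space $\cH$, which is $H^1(\R)$
with the $\varepsilon$-dependent norm
$$
\|f\|_{\cH}^2=\int_\R\big(|f'|^2+V|f|^2+|f|^2\big)\,dx=\|(L+1)^{1/2}f\|_{L^2}^2 .
$$
We reprove their theorem for every band, with the same norm, error and time
scale. The new proof also admits data in $l^2(\Z)$.

The proof in \cite{PS} takes from \cite{PSM} the asymptotics of all Fourier
coefficients of the band function and the cell-by-cell decay of the Wannier
functions. With these it bounds sums of quartic overlap integrals. It then
builds a corrector by inverting the linear operator off the band, and it
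proves local solvability and an energy inequality for the equation of the
remainder. Accounts of the result appear in \cite{BP,P}, and finitely many
wells are treated in \cite{BS}. Sacchetti \cite{S} obtained $L^2$ error bounds
for the first band of a smooth potential, using a semiclassical basis and
estimates of overlap sums. As in \cite{S}, we work in $l^2(\Z)$, project the
exact solution onto the band, and take an a priori bound from the conservation
laws.

Two observations replace the steps listed above. First, the monodromy matrix
multiplied by $2\mu$ converges to a matrix of rank one. This gives the band
function and shows that, up to $O(\mu)$, the Bloch function on one period has
only two Fourier modes in the quasimomentum. The cubic term can then be
computed directly. Second, a time translate of a solution is again a solution.
Gronwall's inequality therefore shows that a solution which starts slowly
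stays slow, and a slow solution must lie close to the band. This is a
finite-difference form of Kreiss's bounded derivative principle \cite{Kr}. The
monodromy matrix itself goes back to Kronig and Penney \cite{KP} and is also
used in \cite{PSM}.

We quote only textbook facts on Floquet theory and on the Cauchy problem for
fixed $\varepsilon$. Every estimate that is uniform in $\varepsilon$ is proved
here. Section 2 treats the Wannier functions and ends with the main theorem.
Section 3 contains its proof.

\section{Wannier function representation}

Fix $l\in\mathbb{N}$, and put $b=2\pi-a$ and $\T=\R/\Z$. Throughout,
$\varepsilon$ is sufficiently small. The constants $C$ and those in $O(\cdot)$
do not depend on $\varepsilon$, on $x\in[0,2\pi]$, or on $k\in\T$.

Let $M(\omega)$ be the matrix that maps $(y,y')(0)$ to $(y,y')(2\pi)$ for
solutions of $Ly=\omega y$. We recall from Floquet theory
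\cite[Section XIII.16]{RS} that the eigenvalues
$0\le\omega_1(k)\le\omega_2(k)\le\cdots$ of $L$ under the condition
$y(x+2\pi)=e^{2\pi ik}y(x)$ are the roots of
$\operatorname{tr}M(\omega)=2\cos2\pi k$. An eigenvalue is double only if $M$
is a multiple of the identity. The ranges of the even functions $\omega_m$ are
the bands, and their union is the spectrum of $L$ in $L^2(\R)$. As in
\cite{PS}, we set
$$
\hat\omega_{l,n}=\int_\T\omega_l(k)e^{-2\pi ink}\,dk,\qquad
\alpha=\frac{\hat\omega_{l,1}}{\mu}.
$$

\begin{proposition}\label{bands}
The numbers $\hat\omega_{l,0}$ and $\alpha$ are $O(1)$, and
\begin{equation}\label{cosine}
\omega_l(k)=\hat\omega_{l,0}+2\mu\alpha\cos2\pi k+O(\mu^2).
\end{equation}
There is an $\varepsilon$-independent $\zeta>0$ such that
$|\omega_m(k)-\hat\omega_{l,0}|\ge\zeta$ for all $m\ne l$ and $k\in\T$.
\end{proposition}

\begin{proof}
With $\nu=\sqrt\omega$ and $\kappa=\sqrt{\varepsilon^{-2}-\omega}$, we have
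$$
M(\omega)=
\begin{pmatrix}\cos\nu b&\nu^{-1}\sin\nu b\\-\nu\sin\nu b&\cos\nu b\end{pmatrix}
\begin{pmatrix}\cosh\kappa a&\kappa^{-1}\sinh\kappa a\\
\kappa\sinh\kappa a&\cosh\kappa a\end{pmatrix},
$$
which is entire in $\omega$. On any fixed complex disc,
$\kappa=\varepsilon^{-1}+O(\varepsilon)$, so that
$\mu e^{\kappa a}=\varepsilon+O(\varepsilon^2)$ and
\begin{equation}\label{N}
N(\omega):=2\mu M(\omega)=
\begin{pmatrix}\nu^{-1}\sin\nu b&0\\ \cos\nu b&0\end{pmatrix}+O(\varepsilon).
\end{equation}
By Cauchy's estimates, (\ref{N}) may be differentiated in $\omega$.

Put $D=\operatorname{tr}N$. The eigenvalue equation reads
$D(\omega)=4\mu\cos2\pi k$. The limit $\nu^{-1}\sin\nu b$ of $D$ vanishes only
at $\lambda_j=(\pi j/b)^2$, $j\ge1$, and these zeros are simple. Hence, for a
fixed $\Lambda\in(\lambda_{l+1},\lambda_{l+2})$, the equation has exactly
$l+1$ roots in $[0,\Lambda]$, and they tend to $\lambda_1,\dots,\lambda_{l+1}$
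uniformly in $k$. They are simple eigenvalues, because $N_{21}\to\pm1$ there.
Thus $\omega_j(k)\to\lambda_j$ uniformly for $j\le l+1$, which bounds
$\hat\omega_{l,0}$ and gives the gap $\zeta$.

Let $\omega_*$ be the zero of $D$ near $\lambda_l$. Near this point $D$ has an
inverse whose first two derivatives are $O(1)$. Taylor's formula gives
\begin{equation}\label{taylor}
\omega_l(k)=\omega_*+\frac{4\mu\cos2\pi k}{D'(\omega_*)}+O(\mu^2).
\end{equation}
Taking Fourier coefficients, we get $\hat\omega_{l,0}=\omega_*+O(\mu^2)$ and
$\alpha=2/D'(\omega_*)+O(\mu)$, and (\ref{cosine}) follows.
\end{proof}

Let $u_l(x;k)$ be the eigenfunction for $\omega_l(k)$ with unit norm in
$L^2(0,2\pi)$. In the manner of Kohn \cite{Ko}, we fix its phase at one point,
by requiring $\partial_xu_l(2\pi;k)<0$. The next proof shows that this is
possible. It implies $u_l(x;-k)=\bar u_l(x;k)$. Remark \ref{phase} shows that
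any other localized choice of phases leads to the same theorem.

\begin{proposition}\label{bloch}
There are real functions $p,q$ on $[0,2\pi]$, independent of $k$, such that
\begin{equation}\label{twomodes}
u_l(x;k)=p(x)+q(x)e^{-2\pi ik}+O(\mu),\qquad |p|+|q|\le C,\qquad |pq|\le C\mu .
\end{equation}
On the well $[a,2\pi]$ we have $q=0$ and $\int_a^{2\pi}p^2\,dx\ge1/C$.
\end{proposition}

\begin{proof}
Let $y$ be an eigenfunction for $\omega=\omega_l(k)$, and put $z=e^{2\pi ik}$.
The vector $(y,y')(2\pi)$ is an eigenvector of $N(\omega)$ with eigenvalue
$2\mu z$, so
$$
N_{21}\,y(2\pi)+(N_{22}-2\mu z)\,y'(2\pi)=0 .
$$
Since $N_{21}\to\pm1$, we have $y'(2\pi)\ne0$, and we may take $y'(2\pi)=-1$.
As $\omega=\omega_*+O(\mu)$ by (\ref{taylor}), formula (\ref{N}) yields
$$
y(2\pi)=\eta+O(\mu),\qquad
\eta:=\frac{N_{22}(\omega_*)}{N_{21}(\omega_*)}=O(\varepsilon).
$$
Solving the equation in the well and in the barrier, and using
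$y(0)=\bar zy(2\pi)$, we find
$$
y(x)=\begin{cases}
y(2\pi)\cos\nu(2\pi-x)+\nu^{-1}\sin\nu(2\pi-x),&a\le x\le2\pi,\\[2pt]
y(a)\,s(x)+\bar z\,y(2\pi)\,s(a-x),&0\le x\le a,
\end{cases}
\qquad s(x)=\frac{\sinh\kappa x}{\sinh\kappa a}.
$$
Here $0\le s(x)\le e^{-\kappa(a-x)}$ and
$|\partial_\kappa s|=s\,|x\coth\kappa x-a\coth\kappa a|\le a\coth\kappa a\le C$.
So replacing $\omega$ by $\omega_*$ and $y(2\pi)$ by $\eta$ changes $y$ by
$O(\mu)$, first in the well and then in the barrier. The result has the form
$p+q\bar z$, with $p,q$ real and $O(1)$. In the well $q=0$. In the barrier
$p=p(a)s(x)$ and $q=\eta\,s(a-x)$, so that
$$
|pq|\le C\varepsilon e^{-\kappa a}\le C\mu .
$$
Finally, $\|y\|_{L^2(0,2\pi)}^2=\rho^2+O(\mu)$, where
$\rho^2=\int_0^{2\pi}(p^2+q^2)\,dx\ge\int_a^{2\pi}p^2\,dx\to b/(2\lambda_l)$.
We normalize $y$ and divide $p$ and $q$ by $\rho$.
\end{proof}

The real Wannier functions and the coefficient $\beta$ in (\ref{DNLS}) are
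$$
\hat u_{l,n}(x)=\int_\T u_l(x;k)e^{-2\pi ink}\,dk=\hat u_{l,0}(x-2\pi n),\qquad
\beta=\|\hat u_{l,0}\|_{L^4}^4 .
$$
For $d\in l^2=l^2(\Z)$ we write
$$
Wd=\sum_{n\in\Z}d_n\hat u_{l,n},\qquad
\hat d(k)=\sum_{n\in\Z}d_ne^{-2\pi ink},\qquad (Sd)_n=d_{n-1}.
$$
The $l$-th band is isolated by Proposition \ref{bands}. By the Bloch
decomposition \cite[Section XIII.16]{RS}, $W$ is therefore an isometry of
$l^2$ onto the spectral subspace of this band in $L^2(\R)$, and it turns $L$
into multiplication of $\hat d$ by $\omega_l(k)$. Thus $\Pi=WW^*$ is the
spectral projection of the band, and $\|Wd\|_{\cH}\le C\|d\|_{l^2}$. With
$A=L-\hat\omega_{l,0}$, formula (\ref{cosine}) says that
\begin{equation}\label{linear}
AW=W\Omega,\qquad \Omega=\mu\alpha(S+S^*)+O(\mu^2)
\end{equation}
in the operator norm on $l^2$.

We write $F(f)=|f|^2f$ for both functions and sequences. Let $X$ be $\cH$ or
$l^2$. Since $\sup|f|\le\|f\|_X$, we have $\|fg\|_X\le2\|f\|_X\|g\|_X$, and so
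\begin{equation}\label{lip}
\|F(f)-F(g)\|_X\le C\big(\|f\|_X^2+\|g\|_X^2\big)\|f-g\|_X .
\end{equation}
The following lemma is the counterpart of (\ref{linear}) for the cubic term.

\begin{lemma}\label{cubic}
We have $\beta=O(1)$ and
$\|W^*F(Wd)-\beta F(d)\|_{l^2}\le C\mu\|d\|_{l^2}^3$ for all $d\in l^2$.
\end{lemma}

\begin{proof}
For $x\in[0,2\pi]$, let $W_xd$ be the sequence $\{(Wd)(x+2\pi n)\}_{n\in\Z}$.
Its Fourier transform is $u_l(x;k)\hat d(k)$. By (\ref{twomodes}) and
Parseval's identity,
\begin{equation}\label{Wx}
W_x=p(x)+q(x)S+O(\mu)
\end{equation}
in the operator norm on $l^2$. Splitting $\R$ into periods and using
(\ref{lip}), we obtain
$$
W^*F(Wd)=\int_0^{2\pi}W_x^*F(W_xd)\,dx
=\int_0^{2\pi}(p+qS^*)F(pd+qSd)\,dx+O(\mu\|d\|_{l^2}^3).
$$
Expand the last integrand. The two pure terms are $p^4F(d)$ and
$q^4S^*F(Sd)=q^4F(d)$. Every other term contains the factor $pq=O(\mu)$. This
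proves the estimate with $\gamma=\int_0^{2\pi}(p^4+q^4)\,dx=O(1)$ in place of
$\beta$. Taking $d_n=\delta_{n,0}$ and reading off the component $n=0$ gives
$\beta=\gamma+O(\mu)$.
\end{proof}

Both evolution equations are globally solvable. The vector field of
(\ref{DNLS}) is locally Lipschitz on $l^2$, and the flow preserves the $l^2$
norm. For bounded real $V$ and $\phi_0\in H^1(\R)$, equation (\ref{GP}) has a
unique solution $\phi\in C(\R,H^1)\cap C^1(\R,H^{-1})$ with $\phi(0)=\phi_0$.
It satisfies Duhamel's formula and conserves
\begin{equation}\label{conserved}
\|\phi\|_{L^2}^2\qquad\mbox{and}\qquad
\|\phi\|_{\cH}^2+\frac\sigma2\|\phi\|_{L^4}^4 ;
\end{equation}
see \cite[Sections 3.5 and 6.1]{C}. We are ready to state the main result.

\begin{theorem}\label{main}
Given $l\in\mathbb{N}$ and $R,C_0>0$, there are $\mu_0,C>0$ such that the
following holds for $0<\mu<\mu_0$. Let $c(T)$ solve (\ref{DNLS}) with
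$\|c(0)\|_{l^2}\le R$, and let $\phi_0\in\cH$ satisfy
\begin{equation}\label{initial}
\Big\|\phi_0-\mu^{1/2}\sum_{n\in\Z}c_n(0)\hat u_{l,n}\Big\|_{\cH}\le C_0\mu^{3/2}.
\end{equation}
Then the solution of (\ref{GP}) with $\phi(0)=\phi_0$ satisfies, for all $t\ge0$,
\begin{equation}\label{error}
\Big\|\phi(t)-\mu^{1/2}e^{-i\hat\omega_{l,0}t}
\sum_{n\in\Z}c_n(\mu t)\hat u_{l,n}\Big\|_{\cH}\le C\mu^{3/2}e^{C\mu t}.
\end{equation}
In particular, for every fixed $T_0>0$ the error is $O(\mu^{3/2})$ on
$[0,T_0/\mu]$.
\end{theorem}

\begin{remark}
{\rm Since $\|c\|_{l^2}\le\|c\|_{l^1}$, this contains \cite[Theorem 3]{PS},
once two slips in the arXiv statement are corrected. Both corrections agree
with the later restatement in \cite[Theorem 1]{BP}.

First, the factor $e^{-i\hat\omega_{l,0}t}$ appears in the ansatz of \cite{PS}
but not in the final bound. It cannot be dropped, as $t=\pi/\hat\omega_{l,0}$
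shows.

Second, the solution is said there to be $C^1$ in time with values in $\cH$.
By (\ref{GP}), this requires $L\phi_0\in\cH$, which (\ref{initial}) does not
imply. If $L\phi_0\in\cH$, as for $\phi_0=\mu^{1/2}Wc(0)$, then our solution
does have this regularity. Indeed, a mild solution of a semilinear equation
with a $C^1$ nonlinearity is classical when it starts in the domain of the
generator \cite[Theorem 6.1.5]{Pa}.}
\end{remark}

\section{Bounds on the approximation error}

In this section $\|\cdot\|$ is the norm of $\cH$. Constants may also depend on
$R$ and $C_0$, but not on time. Since $\|f\|=\|(L+1)^{1/2}f\|_{L^2}$, a bounded
function of $L$ acts on $\cH$ with norm at most its supremum on the spectrum.
In particular, $e^{-itA}$ is an isometry.

Put $v(t)=\mu^{-1/2}e^{i\hat\omega_{l,0}t}\phi(t)$. Then
$\|v(0)-Wc(0)\|\le C_0\mu$ and $iv_t=Av+\sigma\mu F(v)$, that is,
\begin{equation}\label{duhamel}
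v(t+h)=e^{-ihA}v(t)-i\sigma\mu\int_0^he^{-i(h-\tau)A}F(v(t+\tau))\,d\tau,
\qquad t,h\ge0 .
\end{equation}
By (\ref{conserved}), the quantities $\|v\|_{L^2}$ and
$\|v\|^2+\frac{\sigma\mu}{2}\|v\|_{L^4}^4$ are constant. For small $\mu$ we
have $\mu\|v\|_{L^4}^4\le\mu\|v\|_{L^2}^2\|v\|^2\le\|v\|^2$. Therefore
\begin{equation}\label{apriori}
\|v(t)\|^2\le3\|v(0)\|^2\le C,\qquad t\ge0 .
\end{equation}
We first show that $v$ stays close to the band.

\begin{lemma}\label{slow}
For all $t\ge0$, we have $\|(I-\Pi)v(t)\|\le C\mu e^{C\mu t}$.
\end{lemma}

\begin{proof}
Let $0\le h\le1$. By (\ref{duhamel}), (\ref{apriori}) and (\ref{lip}),
\begin{equation}\label{step}
\|v(t+h)-e^{-ihA}v(t)\|\le C\mu,\qquad t\ge0 .
\end{equation}
By (\ref{linear}), $(e^{-ihA}-I)Wc(0)=W(e^{-ih\Omega}-I)c(0)$ has norm
$O(\mu)$. Together with $\|v(0)-Wc(0)\|\le C_0\mu$ and (\ref{step}) at $t=0$,
this gives $\|v(h)-v(0)\|\le C\mu$.

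The functions $v(\cdot+h)$ and $v$ solve the same equation. Subtracting their
Duhamel formulas and using (\ref{lip}), we get
$$
\|v(t+h)-v(t)\|\le C\mu+C\mu\int_0^t\|v(\tau+h)-v(\tau)\|\,d\tau .
$$
By Gronwall's inequality, $\|v(t+h)-v(t)\|\le C\mu e^{C\mu t}$. Comparison
with (\ref{step}) shows that $\|(I-e^{-ihA})v(t)\|\le C\mu e^{C\mu t}$.
Averaging over $h$, we obtain
$$
\|\chi(A)v(t)\|\le C\mu e^{C\mu t},\qquad
\chi(\lambda)=\int_0^1(1-e^{-ih\lambda})\,dh .
$$
On the range of $I-\Pi$, the spectrum of $A$ lies in $\{|\lambda|\ge\zeta\}$ by
Proposition \ref{bands}. On this set
$\operatorname{Re}\chi(\lambda)=1-\lambda^{-1}\sin\lambda$ has a positive lower
bound. Hence $\|(I-\Pi)v(t)\|\le C\|\chi(A)v(t)\|$.
\end{proof}

It remains to follow the part of $v$ that lies in the band.

\medskip
\begin{proof}[Proof of Theorem \ref{main}]
Let $g(t)=W^*v(t)$. Then $\|g\|_{l^2}\le C$, $v-Wg=(I-\Pi)v$, and
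$\|g(0)-c(0)\|_{l^2}\le C_0\mu$. Applying $W^*$ to (\ref{duhamel}) shows that
$g$ is $C^1$ with values in $l^2$ and that $ig_t=\Omega g+\sigma\mu W^*F(v)$.
We write this as
\begin{equation}\label{perturbed}
ig_t=\mu\big(\alpha(S+S^*)g+\sigma\beta F(g)\big)+r,
\end{equation}
where
$$
r=\big(\Omega-\mu\alpha(S+S^*)\big)g
+\sigma\mu\big(W^*F(Wg)-\beta F(g)\big)
+\sigma\mu W^*\big(F(v)-F(Wg)\big).
$$
The first term is bounded by (\ref{linear}), the second by Lemma \ref{cubic},
and the third by (\ref{lip}) and Lemma \ref{slow}. Together they give
$\|r(t)\|_{l^2}\le C\mu^2e^{C\mu t}$.

The function $c(\mu t)$ solves (\ref{perturbed}) with $r=0$ and has norm at
most $R$. By (\ref{lip}),
$$
\|g(t)-c(\mu t)\|_{l^2}\le C_0\mu+C\mu^2te^{C\mu t}
+C\mu\int_0^t\|g(\tau)-c(\mu\tau)\|_{l^2}\,d\tau .
$$
Gronwall's inequality gives $\|g(t)-c(\mu t)\|_{l^2}\le C\mu e^{C\mu t}$, with
a larger $C$. Hence
$$
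\|v(t)-Wc(\mu t)\|\le\|(I-\Pi)v(t)\|+C\|g(t)-c(\mu t)\|_{l^2}\le C\mu e^{C\mu t},
$$
which is (\ref{error}) after multiplication by $\mu^{1/2}$.
\end{proof}

\begin{remark}\label{phase}
{\rm For $l^1$ data, the theorem does not depend on our choice of phases. Let
$w$ be any real unit vector in the range of $\Pi$ whose $L^2$ norm over the
wells other than $(a,2\pi)$ is $O(\mu)$. This is the localization of Wannier
functions used in \cite[Proposition 2(iii)]{PS}, summed over the wells.

Write $w=Wd$, where $d$ is a real unit vector. By (\ref{Wx}) on $[a,2\pi]$ and
the last assertion of Proposition \ref{bloch}, $\sum_{n\ne0}d_n^2=O(\mu^2)$.
So, after a possible change of sign, $\|w-\hat u_{l,0}\|=O(\mu)$. Replacing
$\hat u_{l,0}$ by $w$ thus changes $Wc$ by $O(\mu\|c\|_{l^1})$ in $\cH$. It
also changes $\beta$ by $O(\mu)$, which adds $O(\mu^2)$ to $r$. Finally,
(\ref{DNLS}) gives $\frac{d}{dT}|c_n|\le|\alpha|(|c_{n+1}|+|c_{n-1}|)$, so
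that $\|c(T)\|_{l^1}\le e^{2|\alpha|T}\|c(0)\|_{l^1}$. Hence Theorem
\ref{main} holds with $w(x-2\pi n)$ in place of $\hat u_{l,n}(x)$ and
$\beta=\|w\|_{L^4}^4$, provided that $\|c(0)\|_{l^1}\le R$.}
\end{remark}

\end{document}
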